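# A Short Proof of the RIP-Based Performance Guarantee for Sparse Signal Recovery via Orthogonal Matching Pursuit

Claude

*Autonomous unpublished manuscript*

*Abstract* - **Chang and Wu proved that orthogonal matching pursuit (OMP) recovers every *K*-sparse vector in *K* iterations if the sensing matrix has unit-norm columns and its restricted isometry constant obeys**

$$\delta_{K+1}<\frac{\sqrt{4K+1}-1}{2K}.$$

**This paper proves their theorem using the triangle inequality, the Cauchy-Schwarz inequality in $\mathbb{R}^2$, and a single estimate from the restricted isometry property. The proof needs no column normalization, and it covers the whole range $\delta_{K+1}<1/\sqrt{K+1}$, which Mo obtained from a specially tuned quadratic identity and showed to be sharp. The same argument yields the known guarantee for support identification under $\ell_2$-bounded noise.**

# I. INTRODUCTION

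*A. Overview*

Let $\mathbf{x}\in\mathbb{R}^N$ have at most $K$ nonzero entries, where $1\le K<N$, and suppose that we observe

$$\mathbf{y}=\mathbf{\Phi x} \tag{1.1}$$

for a known matrix $\mathbf{\Phi}\in\mathbb{R}^{M\times N}$. Orthogonal matching pursuit (OMP) [1] builds an estimate of the support of $\mathbf{x}$ one index at a time. It picks a column most correlated with the current residual and then refits $\mathbf{y}$ by least squares (see Table I). Our concern is when, and why, $K$ such steps return $\mathbf{x}$.

Table I. The OMP algorithm. Ties in Step 2.2 may be broken arbitrarily.

| Step | Operation |
|---|---|
| 1 | Set $\Omega^0=\emptyset$ and $\mathbf{q}^0=\mathbf{0}$. |
| 2 | For $j=0,\dots,K-1$: |
| 2.1 | Form $\mathbf{r}^j=\mathbf{y}-\mathbf{\Phi q}^j$ and $\mathbf{h}^j=\mathbf{\Phi}^*\mathbf{r}^j$. |
| 2.2 | Choose $\rho$ maximizing $\lvert h^j_\rho\rvert$, and set $\Omega^{j+1}=\Omega^j\cup\{\rho\}$. |
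| 2.3 | Let $\mathbf{q}^{j+1}$ minimize $\lVert\mathbf{y}-\mathbf{\Phi q}\rVert_2$ over all $\mathbf{q}$ vanishing outside $\Omega^{j+1}$. |
| 3 | Output $\mathbf{q}^K$. |

*B. Existing RIP-Based Guarantees and Their Proofs*

We say that $\mathbf{\Phi}$ has the restricted isometry property (RIP) [2] of order $K+1$, with restricted isometry constant (RIC) $\delta_{K+1}\in[0,1)$, if every $(K+1)$-sparse $\mathbf{s}$ obeys

$$(1-\delta_{K+1})\|\mathbf{s}\|_2^2\le\|\mathbf{\Phi s}\|_2^2\le(1+\delta_{K+1})\|\mathbf{s}\|_2^2. \tag{1.2}$$

Davenport and Wakin [3] proved that OMP succeeds if $\delta_{K+1}<1/(3\sqrt K)$. Mo and Shen [4], and Wang and Shim [5], raised the threshold to $1/(\sqrt K+1)$. The main theorem of Chang and Wu [6, Theorem 2.2] is that, for unit-norm columns, it is enough to have

$$\delta_{K+1}<\frac{\sqrt{4K+1}-1}{2K}. \tag{1.3}$$

Their proof bounds the angle between the images of two orthogonal sparse vectors. That bound rests on Wielandt's relation between such angles and the condition number.

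Mo [7] later proved, without normalization, the sufficiency of

$$\delta_{K+1}<\frac{1}{\sqrt{K+1}}, \tag{1.4}$$

and gave an example in which OMP can fail at equality. His proof sets $t=\pm(\sqrt{K+1}-1)/\sqrt K$ and verifies, for a standard unit vector $\mathbf{e}_i$, the identity

$$\|\mathbf{\Phi}(\mathbf{x}+t\mathbf{e}_i)\|_2^2-\|\mathbf{\Phi}(t^2\mathbf{x}-t\mathbf{e}_i)\|_2^2=(1-t^4)\left(\|\mathbf{\Phi x}\|_2^2\pm\sqrt K\langle\mathbf{\Phi x},\mathbf{\Phi e}_i\rangle\right). \tag{1.5}$$

It then applies (1.2) to both test vectors and combines the outcome with a separate lower bound on the largest correlation inside the support. Wen et al. [8] extended this approach to noisy measurements.

For unit-norm columns, Kim, Wang and Shim [9] found the optimal threshold for orthogonal least squares, whose first step then agrees with that of OMP. Their threshold exceeds (1.4) and equals $1/\sqrt K$ for $K\ge4$. Their proof also bounds the correlations inside and outside the support separately, with different arguments for $K=1$, $K\in\{2,3\}$ and $K\ge4$.

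*C. Paper Contribution*

The guarantees proved below are known; the contribution is their proof. At each step, the RIP keeps the correlation vector close to the current estimation error. We observe that any vector whose largest entry falls outside the support must be far from that error. Comparing the two distances gives (1.4), and hence (1.3). No angle estimate, test vector, tuning parameter or case distinction is needed.

The ingredients have precedents. Treating $\mathbf{\Phi}^*\mathbf{\Phi x}$ as an approximation of $\mathbf{x}$ is central to Needell and Vershynin [10] and to Davenport and Wakin [3]. The latter use it entrywise for OMP, and on and off the support separately for regularized OMP. Merging two disjoint pieces of an error vector before invoking the RIP is a device used, with the factor $\sqrt2$, in Foucart's analysis of hard thresholding pursuit [11]. To the best of our knowledge, it has not been noted that a weighted merge of this kind gives the sharp bound for OMP.

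Section II contains the complete proof of the main theorem. Section III treats noise, with the proof placed in the appendix, and Section IV concludes.

*Notation List:* The support of $\mathbf{x}$ is $T$, so $|T|\le K$. For an index set $S$, the symbols $\mathbf{u}_S$ and $\mathbf{\Phi}_S$ denote the corresponding subvector and column submatrix. We write $u_i$ for an entry of $\mathbf{u}$, $(\cdot)^*$ for the transpose, and $\mathbf{I}$ for the identity matrix.

# II. PERFORMANCE GUARANTEE FOR OMP: NOISELESS CASE

*A. Main Result*

The following lemma concerns two vectors only and does not involve the sensing matrix.

***Lemma 2.1:*** Let $\mathbf{z}\in\mathbb{R}^N$ vanish outside $T$, and let $\mathbf{h}\in\mathbb{R}^N$ have at most $k$ nonzero entries in $T$. If $|h_\rho|=\|\mathbf{h}\|_\infty$ for some $\rho\notin T$, then, with $S=T\cup\{\rho\}$,

$$\|\mathbf{z}\|_2\le\sqrt{k+1}\,\|(\mathbf{z}-\mathbf{h})_S\|_2. \tag{2.1}$$

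*[Proof]:* Put $\mathbf{d}=\mathbf{z}-\mathbf{h}$. Since $z_\rho=0$, we have $|d_\rho|=\|\mathbf{h}\|_\infty$. Hence

$$\|\mathbf{z}\|_2\overset{(a)}{\le}\|\mathbf{d}_T\|_2+\|\mathbf{h}_T\|_2\le\|\mathbf{d}_T\|_2+\sqrt k\,|d_\rho|\overset{(b)}{\le}\sqrt{k+1}\,\|\mathbf{d}_S\|_2,$$

where (a) is the triangle inequality, and (b) is the Cauchy-Schwarz inequality for $(1,\sqrt k)$ and $(\|\mathbf{d}_T\|_2,|d_\rho|)$. □

***Theorem 2.2 ([6], [7]):*** Let $\mathbf{\Phi}$ have the RIP of order $K+1$ with $\delta_{K+1}<1/\sqrt{K+1}$. Then, for every $K$-sparse $\mathbf{x}$, OMP applied to $\mathbf{y}=\mathbf{\Phi x}$ selects exactly the indices of $T$ in its first $|T|$ iterations, and $\mathbf{q}^K=\mathbf{x}$. □

Theorem 2.2 contains the theorem of Chang and Wu. Indeed, the right side of (1.3) is the positive root of $K\delta^2+\delta=1$, so (1.3) implies

$$(K+1)\delta_{K+1}^2\le K\delta_{K+1}^2+\delta_{K+1}<1.$$

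*B. Detailed Proof of Theorem 2.2*

We show by induction that $\Omega^j$ consists of $j$ elements of $T$ for $0\le j\le|T|$. This is clear for $j=0$. Assume it for some $j<|T|$. Then $\mathbf{z}=\mathbf{x}-\mathbf{q}^j$ is nonzero and vanishes outside $T$, and the correlation vector is $\mathbf{h}=\mathbf{h}^j=\mathbf{\Phi}^*\mathbf{\Phi z}$.

Suppose that some $\rho\notin T$ maximizes $|h_\rho|$, and let $S=T\cup\{\rho\}$. By (1.2), the symmetric matrix $\mathbf{I}-\mathbf{\Phi}_S^*\mathbf{\Phi}_S$ has all its eigenvalues in $[-\delta_{K+1},\delta_{K+1}]$. Lemma 2.1 with $k=K$ therefore gives

$$\|\mathbf{z}\|_2\le\sqrt{K+1}\,\|(\mathbf{I}-\mathbf{\Phi}_S^*\mathbf{\Phi}_S)\mathbf{z}_S\|_2\le\sqrt{K+1}\,\delta_{K+1}\|\mathbf{z}\|_2<\|\mathbf{z}\|_2, \tag{2.2}$$

which is impossible. So every maximizer lies in $T$, and in particular $\mathbf{h}\ne\mathbf{0}$, since $|T|<N$. The normal equations of Step 2.3 say that $\mathbf{h}$ vanishes on $\Omega^j$. The selected index thus belongs to $T\setminus\Omega^j$, which completes the induction.

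Finally, $T\subseteq\Omega^K$, so the last least-squares fit is exact: $\mathbf{\Phi}(\mathbf{x}-\mathbf{q}^K)=\mathbf{0}$. As $\mathbf{x}-\mathbf{q}^K$ is $K$-sparse, (1.2) forces $\mathbf{q}^K=\mathbf{x}$. □

***Remark:*** Bounding $\|\mathbf{d}_T\|_2$ and $|d_\rho|$ by $\delta_{K+1}\|\mathbf{z}\|_2$ one at a time would give the older threshold $1/(\sqrt K+1)$ of [4], [5]. These two quantities are the norms of orthogonal pieces of a single vector of norm at most $\delta_{K+1}\|\mathbf{z}\|_2$. Step (b) of Lemma 2.1 uses this fact, which accounts for the entire improvement to (1.4).

# III. SUPPORT IDENTIFICATION VIA OMP: NOISY CASE

Lemma 2.1 places no restriction on how $\mathbf{h}$ arises, so it also applies to the model

$$\mathbf{y}=\mathbf{\Phi x}+\mathbf{w},\qquad\|\mathbf{w}\|_2\le\varepsilon. \tag{3.1}$$

It gives a short proof of the following result of Wen et al. As shown in [8], the hypotheses are weaker than those of the $\ell_2$-noise guarantee of Chang and Wu [6, Theorem 3.2(1)].

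***Theorem 3.1 ([8, Theorem 1]):*** Under (3.1), suppose that $\delta_{K+1}<1/\sqrt{K+1}$ and

$$\min_{i\in T}|x_i|>\frac{2\varepsilon}{1-\sqrt{K+1}\,\delta_{K+1}}. \tag{3.2}$$

Then OMP, halted at the first $j$ with $\|\mathbf{y}-\mathbf{\Phi q}^j\|_2\le\varepsilon$, performs exactly $|T|$ iterations and selects the set $T$.

*[Proof]:* The argument is given in the appendix. □

# IV. CONCLUDING REMARKS

For OMP to select an index outside the support, the correlation vector must differ from the estimation error, on at most $K+1$ coordinates, by at least $1/\sqrt{K+1}$ times the norm of that error. Without noise, the RIP allows a relative difference of at most $\delta_{K+1}$. This comparison proves the theorem of Chang and Wu in the stronger form due to Mo, and one additional term handles bounded noise. By Mo's example [7], the constant cannot be increased for general sensing matrices. Since no signs or angles enter, the proofs also hold verbatim over $\mathbb{C}$, with $(\cdot)^*$ read as the conjugate transpose.

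# APPENDIX

*Proof of Theorem 3.1*

Write $\delta=\delta_{K+1}$ and $\mu=\min_{i\in T}|x_i|$. Assume inductively that $\Omega^j$ consists of $j<|T|$ elements of $T$, and put $k=|T|-j$ and $\mathbf{z}=\mathbf{x}-\mathbf{q}^j$. The vector $\mathbf{z}$ vanishes outside $T$ and agrees with $\mathbf{x}$ on $T\setminus\Omega^j$, so $\|\mathbf{z}\|_2\ge\sqrt k\,\mu$.

The algorithm does not halt at this point, because (1.2) and (3.2) give

$$\|\mathbf{r}^j\|_2=\|\mathbf{\Phi z}+\mathbf{w}\|_2\ge\sqrt{1-\delta}\,\mu-\varepsilon\ge(1-\sqrt{K+1}\,\delta)\mu-\varepsilon>\varepsilon. \tag{A.1}$$

The vector $\mathbf{h}=\mathbf{\Phi}^*(\mathbf{\Phi z}+\mathbf{w})$ vanishes on $\Omega^j$, and so has at most $k$ nonzero entries in $T$. Suppose that some $\rho\notin T$ maximizes $|h_\rho|$, and let $S=T\cup\{\rho\}$. Then

$$\|\mathbf{z}\|_2\overset{(a)}{\le}\sqrt{k+1}\,\|(\mathbf{I}-\mathbf{\Phi}_S^*\mathbf{\Phi}_S)\mathbf{z}_S-\mathbf{\Phi}_S^*\mathbf{w}\|_2\overset{(b)}{\le}\sqrt{K+1}\,\delta\|\mathbf{z}\|_2+2\sqrt k\,\varepsilon, \tag{A.2}$$

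where (a) is Lemma 2.1, and (b) uses $k+1\le\min\{K+1,2k\}$ and $\|\mathbf{\Phi}_S^*\mathbf{w}\|_2\le\sqrt{1+\delta}\,\varepsilon\le\sqrt2\,\varepsilon$. Since $\|\mathbf{z}\|_2\ge\sqrt k\,\mu$, it follows that $(1-\sqrt{K+1}\,\delta)\mu\le2\varepsilon$, contrary to (3.2).

Hence every maximizer lies in $T$. As in Section II-B, $\mathbf{h}\neq\mathbf{0}$ and the selected index belongs to $T\setminus\Omega^j$. By induction, $\Omega^{|T|}=T$. Step 2.3 then gives $\|\mathbf{y}-\mathbf{\Phi q}^{|T|}\|_2\le\|\mathbf{y}-\mathbf{\Phi x}\|_2\le\varepsilon$, and the algorithm halts. □

# REFERENCES

[1] Y. C. Pati, R. Rezaiifar, and P. S. Krishnaprasad, "Orthogonal matching pursuit: Recursive function approximation with applications to wavelet decomposition," in *Proc. 27th Asilomar Conf. Signals, Systems and Computers*, 1993, pp. 40-44.

[2] E. J. Candès and T. Tao, "Decoding by linear programming," *IEEE Trans. Inf. Theory*, vol. 51, no. 12, pp. 4203-4215, 2005.

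[3] M. A. Davenport and M. B. Wakin, "Analysis of orthogonal matching pursuit using the restricted isometry property," *IEEE Trans. Inf. Theory*, vol. 56, no. 9, pp. 4395-4401, 2010.

[4] Q. Mo and Y. Shen, "A remark on the restricted isometry property in orthogonal matching pursuit," *IEEE Trans. Inf. Theory*, vol. 58, no. 6, pp. 3654-3656, 2012.

[5] J. Wang and B. Shim, "On the recovery limit of sparse signals using orthogonal matching pursuit," *IEEE Trans. Signal Process.*, vol. 60, no. 9, pp. 4973-4976, 2012.

[6] L.-H. Chang and J.-Y. Wu, "An improved RIP-based performance guarantee for sparse signal recovery via orthogonal matching pursuit," *IEEE Trans. Inf. Theory*, vol. 60, no. 9, pp. 5702-5715, 2014. Theorem numbers refer to arXiv:1401.0578.

[7] Q. Mo, "A sharp restricted isometry constant bound of orthogonal matching pursuit," arXiv:1501.01708, 2015.

[8] J. Wen, Z. Zhou, J. Wang, X. Tang, and Q. Mo, "A sharp condition for exact support recovery with orthogonal matching pursuit," *IEEE Trans. Signal Process.*, vol. 65, no. 6, 2017; arXiv:1512.07248.

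[9] J. Kim, J. Wang, and B. Shim, "On the fundamental recovery limit of orthogonal least squares," arXiv:1910.10976, 2019.

[10] D. Needell and R. Vershynin, "Uniform uncertainty principle and signal recovery via regularized orthogonal matching pursuit," *Found. Comput. Math.*, vol. 9, no. 3, pp. 317-334, 2009.

[11] S. Foucart, "Hard thresholding pursuit: An algorithm for compressive sensing," *SIAM J. Numer. Anal.*, vol. 49, no. 6, pp. 2543-2563, 2011.
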